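# Ranks of Multiplication Maps for Fat Point Ideals involving 8 General Points of $\mathbf P^2$

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $X$ be the blow up of $\mathbf P^2$ at up to 8 general points, over an algebraically closed field of any characteristic. Fitchett, Harbourne and Holay resolved the fat point ideals supported at these points by finding the rank of $H^0(F)\otimes H^0(L)\to H^0(F+L)$, where $L$ is the class of a line. Theorem 1.1 gives the rank of $H^0(F)\otimes H^0(G)\to H^0(F+G)$ for every pair of divisors $F$ and $G$. When both are nef of positive genus, the answer is a closed formula involving their adjoint curves and the Bertini involution.

## 1. Introduction

Once the Hilbert function of a fat point ideal $I$ on $\mathbf P^2$ is known, finding its graded Betti numbers amounts to finding the rank of multiplication by linear forms on each component $I_t$. For $n$ general points this was done by Catalisano [C] for $n\le5$, by Fitchett [F] for $n=6$, by Harbourne [H2] for $n=7$, and by Fitchett, Harbourne and Holay [FHH] for $n=8$. Later work allowed six points in special position [GH], and related the problem for larger $n$ to the splitting of the cotangent bundle on rational curves [GHI1], [GHI2].

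In all of these results one factor is the space of linear forms. Here we remove that restriction for $n\le 8$, and determine the rank of the multiplication of any two complete linear systems. Our methods need both an ample anticanonical class and a pencil of cubics, and we make no claim for $n\ge9$.

Fix general points $p_1,\dots,p_8$ of $\mathbf P^2$ over an algebraically closed field $k$. For $Z=\sum m_ip_i$, let $I_Z\subset R=k[\mathbf P^2]$ be the ideal of forms vanishing to order at least $m_i$ at each $p_i$. Zero multiplicities are allowed, so fewer points are included. Let $X$ be the blow up of the points, with the usual basis $L,E_1,\dots,E_8$ of its class group. Then $(I_Z)_t=H^0(X,tL-\sum m_iE_i)$, and the products $(I_Z)_t\otimes(I_{Z'})_s\to(I_{Z+Z'})_{t+s}$ are instances of the maps
$$\mu_{F,G}:H^0(X,F)\otimes H^0(X,G)\to H^0(X,F+G).$$
The case $G=L$ is that of [FHH]. The cases $G=sL$ give the whole Hilbert function of the ideal generated by $(I_Z)_t$. The case $F=G$ arises in work on normal generation [GP].

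We write $K=K_X$, $D=-K$ and $\deg F=F\cdot D$. We use the generality of the points only to know that $D$ is ample and that $|D|$ has a smooth member. An *exceptional curve* is a smooth rational curve of square $-1$. A *conic class* is a class $C$ with $C^2=0$ and $\deg C=2$; it is the fibre class of a morphism to $\mathbf P^1$. Both kinds of class are listed in [FHH, Section 2]. The Bertini involution $\iota$ of $X$ acts on classes by
$$\iota F=2(\deg F)D-F.$$

Suppose $F$ is nef and $F+K$ is effective. Let $N$ be the sum of the exceptional curves $E$ with $F\cdot E=0$, and put $S_0=F+K-N$. We shall see that $S_0$ is nef. The *adjoint components* of $F$ are the curves in $N$, together with $S_0$ if $S_0^2>0$, or with $a$ copies of $C$ if $S_0=aC$ for a conic class $C$ and $a\ge0$. They are the classes of the connected components of a general member of $|F+K|$.

The main result is an algorithm, used as follows. Since $\mu_{F,G}$ is symmetric in $F$ and $G$, part (a) makes both classes nef, unless one reaches negative degree and the kernel is zero. Part (a) also settles nef classes of square zero. If one of $F+K$ and $G+K$ is not effective, repeated use of (b)(i) leads to negative degree or to (b)(ii). Otherwise (c) applies. Every step is numerical, so the ranks do not depend on the characteristic.

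**Theorem 1.1:** *Let $F$ and $G$ be divisors on $X$.*

**(a)** *If $F\cdot E<0$ for an exceptional curve $E$, then $\dim\ker\mu_{F,G}=\dim\ker\mu_{F-E,G}$. If $G=aC$ for a conic class $C$ and $a\ge0$, then $\dim\ker\mu_{F,G}=a\,h^0(F-C)$.*

**(b)** *Suppose $G$ is nef, $G^2>0$ and $G+K$ is not effective. For each exceptional curve $E$ put $\lambda_E=\lfloor G\cdot E/(G^2+1)\rfloor$.*

- *(i) If $F\cdot E<\lambda_E$, then $\dim\ker\mu_{F,G}=\dim\ker\mu_{F-E,G}$.*
- *(ii) If $F\cdot E\ge\lambda_E$ for all $E$, then*
$$\dim\operatorname{cok}\mu_{F,G}=\max\{\,j,\ h^0(F+G)-h^0(F)h^0(G)\,\}.$$
*Here $j=0$, so that $\mu_{F,G}$ has maximal rank, unless $F$ has one of the forms*
$$K+(j+1)C+E\ \text{ with }E\cdot G=0,\qquad 2K+(j+1)C+C'\ \text{ with }C'\cdot G=1,\tag{1}$$
*where $j\ge1$, $E$ is an exceptional curve, and $C$ and $C'$ are conic classes. In that case $j=\frac12\deg F-1$.*

**(c)** *Suppose $F$ and $G$ are nef and $F+K$ and $G+K$ are effective. Let the $S_i$ be the adjoint components of $F$ and the $T_j$ those of $\iota G$. Then*
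$$\dim\operatorname{cok}\mu_{F,G}=\epsilon+\sum_{i,j}\max\{0,\,1-S_i\cdot T_j\},$$
*where $\epsilon=0$ if some $K+S_i+T_j$ is effective and different from $D$, $\epsilon=2$ if $F=G=2D$, and $\epsilon=1$ otherwise.*

**Proof:** Parts (a) and (b)(i) are Corollary 2.3.

Part (b)(ii) is Proposition 3.4. The kernel and cokernel are the cohomology groups of an exceptional bundle, which we study on a smooth anticanonical curve. For $n\le5$ over $\mathbf C$, the cohomology of such bundles is covered by Levine and Zhang [LZ], who build on [CH] and use a different method.

Part (c) is Lemma 4.1 together with Proposition 4.3. Serre duality on the self fibre product of a rational elliptic surface, a threefold of the kind studied by Schoen [S], turns the problem into one about cup products on $X$. ◇

## 2. Background and the Reductions

The following facts are standard; see [FHH, Sections 2 and 3] and, for base points, [H1, Theorem III.1].

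- Every effective class is a sum of exceptional curves and copies of $D$. A class is nef if and only if it meets every exceptional curve nonnegatively. Every class of degree 1 and square $-1$ is that of an exceptional curve.
- If $F$ is nef, then $h^1(F)=h^2(F)=0$. If also $F^2>0$, then $h^1(F+K)=h^2(F+K)=0$. If instead $F^2=0$, then $F$ is a multiple of a conic class.
- Every nef class other than $D$ is base point free.

The pencil $|D|$ has one base point $p$, and its members are integral because they have degree 1. No exceptional curve passes through $p$, since it would then lie in a member of $|D|$.

**Lemma 2.1:**

*(a) Every effective class other than $D$ has a member missing $p$.*

*(b) If $N$ is effective and $h^0(N)=1$, then the support of $N$ is a disjoint union of exceptional curves.*

*(c) Let $F$ be nef with $F+K$ effective. Then $F^2>0$, the class $S_0$ is nef, and $|F+K|$ contains a disjoint union of curves $S_i$ representing the adjoint components, with $h^0(\mathcal O_{S_i})=1$. If $F\ne2D$, they can be chosen to miss $p$.*

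**Proof:** (a) Exceptional curves miss $p$, while $D+E$ and $aD$ for $a\ge2$ are base point free.

(b) By Riemann–Roch and adjunction, an integral curve that is not exceptional moves. So does the sum of two distinct exceptional curves that meet.

(c) We have $F^2\ge F\cdot D>0$. The curves in $N$ are exactly the exceptional curves meeting $F+K$ negatively. They are fixed in $|F+K|$, hence disjoint by (b), and so orthogonal to $S_0$. If another exceptional curve met $S_0$ negatively, it would also be fixed, hence disjoint from $N$, and so would meet $F+K$ negatively. Thus $S_0$ is nef. It is base point free unless $S_0=D$, in which case $N=0$ and $F=2D$. Finally, $h^1(-S_0)=0$ if $S_0^2>0$. ◇

The *slope* of a torsion free sheaf $V$ on $X$ is $\sigma(V)=\deg c_1(V)/\operatorname{rk}V$, and stability refers to this slope.

Let $G$ be as in Theorem 1.1(b), and put $r=G^2+1\ge2$. All cohomology of $G+K$ vanishes, hence so does that of $-G$. Riemann–Roch then gives $\deg G=h^0(G)=r+1$. Define a bundle $M_G$ of rank $r$ by
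$$0\to M_G\to H^0(G)\otimes\mathcal O\to\mathcal O(G)\to0.$$
Then $\ker\mu_{F,G}=H^0(M_G(F))$. For nef $F$ we also have $\operatorname{cok}\mu_{F,G}=H^1(M_G(F))$. The next lemma collects familiar properties of exceptional bundles (compare [KO]); we include the proofs to cover all characteristics.

**Lemma 2.2:** *Let $V$ be a twist of $M_G$ or of $M_G^*$ by a line bundle.*

*(a) $\operatorname{End}V=k$ and $\operatorname{Ext}^1(V,V)=\operatorname{Ext}^2(V,V)=0$.*

*(b) $V$ is stable, and so is its restriction to each smooth member of $|D|$. If $\sigma(V)>0$, then $H^1(V|_{D'})=0$ for every $D'\in|D|$.*

*(c) On an exceptional curve $E$, the degrees of the summands of $V|_E$ differ by at most 1.*

**Proof:** (a) The bundle $M_G$ has no cohomology, so $\operatorname{Ext}^i(M_G,M_G)=H^{i+1}(M_G(-G))=H^i(\mathcal O)$.

(b) By (a) and Serre duality, $\operatorname{Hom}(V,V(K))=\operatorname{Ext}^1(V,V(K))=0$. Hence $V|_{D'}$ has only scalar endomorphisms. For smooth $D'$ it is therefore stable [A], and restricting subsheaves to a general $D'$ shows that $V$ is stable.

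If $\sigma(V)>0$, then $V|_{D'}$ has a nonzero section. If $H^1(V|_{D'})\neq0$, there is also a nonzero map $V|_{D'}\to\mathcal O_{D'}$. Their composite is an endomorphism of rank 1, which is impossible.

(c) The stable bundles $V$ and $V(K+E)$ have the same slope and different determinants. Thus $\operatorname{Ext}^2(V,V(-E))=\operatorname{Hom}(V,V(K+E))^*=0$. With (a), this gives $\operatorname{Ext}^1(V|_E,V|_E)=0$. ◇

**Corollary 2.3:** *Parts (a) and (b)(i) of Theorem 1.1 hold.*

**Proof:** If $F\cdot E<0$, then $H^0(F-E)=H^0(F)$. The kernel of $H^0(aC)\otimes\mathcal O\to\mathcal O(aC)$ is $\mathcal O(-C)^a$. This proves (a).

If $F\cdot E<\lambda_E$, then $M_G(F)|_E$ has degree $rF\cdot E-G\cdot E\le-r$. All its summands are negative by Lemma 2.2(c), so every section of $M_G(F)$ vanishes on $E$. ◇

## 3. The Main Theorem, Part (b)

In this section $V=M_G(F)$. Putting $m=\deg F-1$, we have
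$$\sigma:=\sigma(V)=m-1/r.$$
We first explain the classes in (1).

**Lemma 3.1:** *Let $C$ be a conic class, let $j\ge1$, and put $\Lambda=\mathcal O(K+(j+1)C)$.*

*(a) If $H^1(V(-jC))=0$, then $h^1(V)\le j\dim\operatorname{Hom}(V,\Lambda)$.*

*(b) Suppose $m=2j+1$. Then $\dim\operatorname{Hom}(V,\Lambda)\le1$, with equality if and only if $F$ has one of the forms (1) for this $C$. In that case $h^1(V)\ge j$.*

**Proof:** (a) Apply $\operatorname{Hom}(V(D),-)$ to the sequence
$$0\to\mathcal O\to\mathcal O(jC)^{j+1}\to\mathcal O((j+1)C)^j\to0$$
pulled back from $\mathbf P^1$, and use Serre duality.

(b) The class $Q=F-K-(j+1)C$ has degree 1, and $\operatorname{Hom}(V,\Lambda)=H^0(M_G^*(-Q))$. The bundle $M_G^*(-Q)$ has degree 1 on each member of $|D|$, and its twist by $K$ has no sections. So $h^0\le1$.

Blow up $p$ and push this bundle forward to $\mathbf P^1$ by the anticanonical pencil. By Lemma 2.2(b), the direct image is a line bundle and the higher direct image vanishes. Hence $h^0>0$ if and only if $\chi>0$.

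Write $Q=D+\xi$, where $\xi\cdot D=0$ and $\xi^2=-2l$ for an integer $l\ge0$. Riemann–Roch gives
$$\chi(M_G^*(-Q))=\tfrac r2(Q^2+1)+1-Q\cdot G=-rl-\xi\cdot G.$$
The Cauchy–Schwarz inequality on $D^\perp$ gives $(\xi\cdot G)^2\le2l(r^2+r+2)$. Thus $\chi>0$ implies $(rl+1)^2\le 2l(r^2+r+2)$, that is, $r^2l(l-2)\le4l-1$. So $l$ is 1 or 2.

- If $l=1$, then $Q$ is an exceptional curve and $\chi=1-Q\cdot G$.
- If $l=2$, then $C'=Q+D$ is a conic class and $\chi=2-C'\cdot G$. Here $C'\cdot G\ge1$ by the Hodge index theorem.

These give exactly the forms (1).

Finally, consider a nonzero map $V\to\Lambda$. Since $\deg\Lambda=m$, stability makes it surjective outside a finite set. Its image therefore has $h^1\ge h^1(\Lambda)=j$. Its kernel has no nonzero map to $\mathcal O(K)$, since otherwise $V$ would have a rank 2 quotient of degree at most $m-1<2\sigma$. So the kernel has $H^2=0$, and $h^1(V)\ge j$. ◇

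We will use the following result of Kac [K, Theorem 4]; see [CB] for independence of the characteristic. Let $b\ge3$, and let $u,m$ be positive integers with $u^2+m^2\le bum$. Then a general representation of dimension $(u,m)$ of the Kronecker quiver with $b$ arrows has only scalar endomorphisms.

**Lemma 3.2:** *Let $U$ be a stable bundle of rank $\rho$ and degree $b>\rho$ on an elliptic curve, with $b\ge3$. If $0<u<\rho m$ and $u^2+m^2\le bum$, then a general map $t:\mathcal O^u\to U^m$ is injective, and its cokernel is a semistable bundle.*

**Proof:** Since $U$ is globally generated, a general $t$ is injective with locally free cokernel $Z$. Let $\pi:U^m\to Z$ be the projection and $\eta\in\operatorname{Ext}^1(Z,\mathcal O^u)$ the extension class. Up to sign, the Kodaira–Spencer map sends $t'\in\operatorname{Hom}(\mathcal O^u,U^m)$ to $\pi t'\eta\in\operatorname{Ext}^1(Z,Z)$.

Suppose $\gamma\in\operatorname{End}Z=\operatorname{Ext}^1(Z,Z)^*$ annihilates the image of this map. By Serre duality $\eta\gamma\pi=0$, so $\gamma$ lifts to an endomorphism of $U^m$ preserving $\mathcal O^u$. This is an endomorphism of $t$ as a Kronecker representation, so $\gamma$ is a scalar.

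If the general $Z$ were unstable, its maximal destabilizing subbundle $Z'$ would deform with $t$ over a dense open set [HL, Theorem 2.3.2]. Then the subspace $\operatorname{Hom}(Z/Z',Z')\subset\operatorname{End}Z$ would annihilate the Kodaira–Spencer image. This subspace is nonzero by Riemann–Roch and consists of nilpotents, a contradiction. ◇

**Proposition 3.3:** *Suppose that $H^0(V)\ne0$, that $H^0(V(K))=0$, and that there is no curve on which all sections of $V$ vanish. If $H^1(V)\ne0$, then $m=2j+1$ with $j\ge1$, and there is a conic class $C$ with $H^0(V(-jC))\ne0$ and $H^1(V(-jC))=0$.*

**Proof:** By stability, $\sigma>0$.

*Step 1: some section of $V$ is nonzero at $p$.* Take a nonzero section, and let $N$ be its divisor of zeros. The class of $N$ is not $D$. By Lemma 2.1(a), it suffices to find a section of $V_0=V(-N)$ that is nonzero at $p$.

We have $0\to\mathcal O\to V_0\to Q\to0$ with $Q$ torsion free. A neighbourhood of $p$ is isomorphic to an open subset of $\mathbf A^2$. Trivialize $Q^{**}$ near $p$ and translate the part of the quotient $Q^{**}/Q$ supported at $p$. This deforms $Q$, over a smooth curve, to sheaves $Q_t$ that are locally free at $p$ for $t\ne0$.

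Since $H^0(V_0(K))=H^1(K)=0$, we have $\operatorname{Ext}^2(Q,\mathcal O)=H^0(Q(K))^*=0$. So the extension deforms to extensions $0\to\mathcal O\to V_t\to Q_t\to0$. By Lemma 2.2(a), $V_t\cong V_0$ for general $t$, and this gives the required section.

Now let $D$ also denote a general member of the pencil, and write $V_D$ for the restriction to it. Identify $H^0(V)$ with its image $H\subset H^0(V_D)$, and put $h=\dim H$. The sections in $H$ have no common zero on $D$. Let $H'$ be the image of $H^0(V(D))$ in $H^0(V_D(D))$.

*Step 2: $H'$ generates $V_D(D)$ and has codimension $a>0$ in $H^0(V_D(D))$.* By Lemma 2.2(a), every map $\gamma:V_D\to V_D(D)$ lifts to $X$, so $\gamma(H)\subset H'$.

Suppose a nonzero covector $w$ at a point $z\in D$ annihilates $H'$. Choose $s\in H$ with $s(z)\ne0$. Then $w(\gamma(s)(z))=0$ for all $\gamma$. By Serre duality, this says that the rank 1 tensor $s(z)\otimes w$ is the value at $z$ of a map $V_D(D)\to V_D(z)$. But a nonzero map between stable bundles of equal slope is an isomorphism. So $H'$ generates.

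By Lemma 2.2(b), every nonzero section of $\mathcal O(D)$ induces a surjection $H^1(V)\to H^1(V(D))$. If $a=0$, one of these maps is bijective. We would then have a pencil of square matrices of positive size with no singular member, which is impossible.

*Step 3: an inequality.* The restriction map
$$\operatorname{Ext}^1(V(D),\mathcal O)\to\operatorname{Ext}^1(V_D(D),\mathcal O_D)=H^0(V_D(D))^*$$
is dual to the connecting map $H^0(V_D(D))\to H^1(V)$. Its image is thus the annihilator of $H'$. Lifting a basis of this annihilator gives an extension
$$0\to\mathcal O^a\to P\to V(D)\to0$$
such that $H^1(P_D)=0$ and $H^0(P_D)$ is an extension of $H'$ by $k^a$. It follows that $H^0(P)\to H^0(P_D)$ is onto and that $P_D$ is globally generated. In particular, every indecomposable summand of $P_D$ has slope greater than 1.

For a bundle $U$ on $D$, put
$$H(U)=\{\phi\in\operatorname{Hom}(U,V_D):\phi(H^0(U))\subset H\}.$$
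Consider the restriction maps $\operatorname{Hom}(P,V)\to H(P_D)\to H^a$. The composite is bijective because $\operatorname{Hom}(V(D),V)=\operatorname{Ext}^1(V(D),V)=0$. The second map is injective because $\operatorname{Hom}(V_D(D),V_D)=0$. So both maps are bijective.

Let $P_1$ be the sum of the indecomposable summands of $P_D$ of slope at most $\sigma$. Then $\dim H(P_1)=ah>0$. The cokernel of $\mathcal O_D^a\to P_1$ is a quotient of $V_D(D)$, of rank at least $\operatorname{rk}P_1-a$ and degree at most $\deg P_1$. By stability,
$$a\ge\operatorname{rk}P_1-\frac{\deg P_1}{\sigma+1}.$$
Each indecomposable summand of $P_1$ is an iterated extension of copies of one stable bundle [A]. The function $\dim H(\cdot)$ is subadditive on these extensions, since they are exact on global sections. Hence one of these stable bundles $U$, of rank $\rho$ and degree $b$, satisfies
$$1<\frac b\rho\le\sigma,\qquad\dim H(U)\ge\Big(\rho-\frac b{\sigma+1}\Big)h>0.\tag{2}$$

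*Step 4: $\rho=1$, and either $b=2$ or $b=m-1\ge3$.* If $b=2$, then $\rho=1$. So assume $b\ge3$, and put $u=\rho m-b\ge1$.

Suppose $u^2+m^2\le bum$. Lemma 3.2 gives a map $\mathcal O_D^u\to U^m$ whose cokernel is semistable of slope $m>\sigma$. The induced map $H(U)^m\to H^u$ is then injective, so $\dim H(U)\le(\rho-b/m)h$. This contradicts (2), since $m<\sigma+1$.

Thus $x^2-bx+1>0$ at $x=u/m$. This polynomial is negative on $[1/(b-1),\,b-1]$, and $u/m<\rho\le b-1$. Therefore
$$m\ge u(b-1)+1=(b+u-1)+(u-1)(b-2).$$
Since $\rho m=b+u$, we get $\rho=1$ and $(u-1)(b-2)\le1$. The case $(u,b,m)=(2,3,5)$ has $u^2+m^2<bum$, so $u=1$.

*Step 5: $U$ extends to $X$.* There is a surjection $P_D\to U$ whose kernel $P_2$ is an iterated extension of stable bundles of slope greater than 1. So $P_2$ is globally generated and $H^1(P_2)=0$. Let $\widetilde P_2\subset P$ be the subsheaf generated by the global sections whose restrictions lie in $H^0(P_2)$. Then $(P/\widetilde P_2)|_D=U$.

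Each element of $H(U)\subset H(P_D)=\operatorname{Hom}(P,V)$ kills $\widetilde P_2$, because $H^0(V(K))=0$. Since $H(U)\ne0$, the sheaf $P/\widetilde P_2$ has positive rank, so it is invertible near $D$. Let $\mathcal O(B)$ be its double dual. Then $\deg B=b$, and $H(U)$ embeds in $H^0(V(-B))$. In particular, $B+K$ is not effective. The map $H^0(B)\to H^0(U)$ is onto, so $h^0(B)\ge b$ and $|B|$ has no base point on the ample curve $D$. Hence $B$ is nef.

*Step 6: conclusion.* Since $2\le b\le\sigma$, we have shown that $m\ge3$ for every twist of $M_G$ satisfying the hypotheses. A twist with $m=1$ has slope in $(0,1)$, so by stability none of its nonzero sections vanishes on a curve. Consequently:
$$\text{a twist of $M_G$ with $m=1$ and $H^0\ne0$ has $H^1=0$.}\tag{3}$$

Suppose $b=m-1\ge3$. As $h^0(B)\ge b$, the class $B$ is not a multiple of a conic class, so $B^2>0$ and Lemma 2.2 applies to $M_B$. By (3), $H^1(V(-B))=0$. Applying $\operatorname{Hom}(V(D),-)$ to
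$$0\to\mathcal O\to\mathcal O(B)^b\to M_B^*(B)\to0$$
and using $H^1(V)\neq0$, we obtain a nonzero map $V(D)\to M_B^*(B)$. The source has slope $m+1-1/r\ge m+\frac12$, and the target has slope $m+1/(b-1)\le m+\frac12$. So the map is an isomorphism. But the sequence shows that $H^0(M_B^*(B+K))=0$, contradicting $H^0(V)\ne0$.

Therefore $b=2$. Since $B$ is nef and $B+K$ is not effective, Riemann–Roch gives $B^2=0$. Thus $B=C$ is a conic class. The sequences
$$0\to V(-(i+1)C)\to V(-iC)^2\to V(-(i-1)C)\to0$$
show that $h^0(V(-iC))$ is a convex function of $i$. By (2),
$$h^0(V(-iC))\ge\Big(1-\frac{2i}{\sigma+1}\Big)h>0\quad\text{for }0\le2i\le m.$$
Stability forces $2i<\sigma<m$ for all these $i$. So $m=2j+1$ is odd and $H^0(V(-jC))\ne0$. Finally, $H^1(V(-jC))=0$ by (3). ◇

**Proposition 3.4:** *Part (b)(ii) of Theorem 1.1 holds.*

**Proof:** The hypothesis makes $F$ nef, so the cokernel is $H^1(V)$. It also gives $\deg V|_E>-r$, so every summand of every $V|_E$ has degree at least $-1$.

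By Lemma 3.1(b) and a dimension count, the stated maximum is a lower bound for $h^1(V)$. It is attained if $H^0(V)=0$ or $H^1(V)=0$. Assume both groups are nonzero.

Let $i\ge0$ be maximal with $H^0(V(iK))\ne0$. Let $N$ be the largest divisor on which all sections of $V(iK)$ vanish, and put $V'=V(iK-N)$. A nonconstant rational function cannot preserve the finite dimensional space $H^0(V')$, so $h^0(N)=1$. By Lemma 2.1(b), $V|_N$ is filtered by sheaves $V|_E\otimes\mathcal O_E(l)$ with $l\ge0$. Hence $H^1(V|_N)=0$. Together with Lemma 2.2(b), this makes all the maps
$$H^1(V')\to H^1(V'(D))\to\cdots\to H^1(V(-N))\to H^1(V)\tag{4}$$
surjective. So Proposition 3.3 applies to $V'$, and yields $j$ and $C$.

By stability, a nonzero map $\mathcal O(jC)\to V'$ vanishes on no curve. Therefore $N$ is fixed in $|jC+N|$. Since $\chi(jC+E)=h^0(jC)+jC\cdot E$, each component $E$ of $N$ has $C\cdot E=0$. Thus the maps (4) remain surjective after twisting by $-jC$, and $H^1(V(-jC))=0$.

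Lemma 3.1(a) now gives $\operatorname{Hom}(V,\Lambda)\ne0$, so $\sigma(V)<2j+1$. As $\sigma(V')=2j+1-1/r$, we must have $V=V'$. By Lemma 3.1, $F$ has one of the forms (1) and $h^1(V)=j$. ◇

## 4. The Main Theorem, Part (c)

In this section $F$ and $G$ are nef, $F+K$ and $G+K$ are effective, and $c=\dim\operatorname{cok}\mu_{F,G}$. The formula to be proved is symmetric in $F$ and $G$, since $\iota$ fixes $K$ and preserves intersections. Two classes need separate treatment.

**Lemma 4.1:** *Part (c) of Theorem 1.1 holds if $F=D$ or $F=2D$.*

**Proof:** The kernel of $\mu_{D,G}$ is $H^0(G-D)$, so $c=\chi(G+D)-2\chi(G)+\chi(G-D)=1$. This agrees with the formula, because $D$ has no adjoint components. The image of $\mu_{D,G}$ is the hyperplane of sections vanishing at $p$.

Next, $H^0(2D)=\operatorname{Sym}^2H^0(D)\oplus kz$ with $z(p)\ne0$. Comparing orders of vanishing at $p$, we find that $\mu_{2D,2D}$ has rank $5+3+1=9$. Since $h^0(4D)=11$, we get $c=2$.

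Finally, let $F=2D$ and $G\ne D,2D$. The only adjoint component of $F$ is $D$. There is at least one $T_j$, and none equals $D$, so the formula predicts $c=0$.

Restrict to a smooth member $D$. The line bundle $\mathcal O_D(G-2D)$ has positive degree unless $G=D+E$, when it is nontrivial of degree 0. So its $H^1$ vanishes, and multiplication on $D$ is surjective by the base point free pencil trick. The sections of both factors on $D$ lift to $X$. It remains to see that
$$H^0(G+D)=H^0(D)H^0(G)+H^0(2D)H^0(G-D).$$
The first summand is the hyperplane of sections vanishing at $p$. The second is not contained in it, by Lemma 2.1(a). ◇

From now on $F$ and $G$ differ from $D$ and $2D$. Choose $S=\sum S_i\in|F+K|$ and $T=\sum T_j\in|\iota G+K|$ as in Lemma 2.1(c). Both are nonzero and miss $p$. We may assume that $S_i$ and $T_j$ have no common component unless they are the same exceptional curve. Let
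$$\alpha:H^1(X,-S)\otimes H^1(X,-T)\to H^2(X,-S-T)=H^0(X,K+S+T)^*$$
be the cup product. Let $e_p\in H^0(X,K+S+T)^*$ be evaluation at $p$, which is defined up to a nonzero scalar.

**Proposition 4.2:** *We have $c=h^1(X,-S-T)+\dim\ker\alpha+\epsilon'$, where $\epsilon'=1$ if $e_p\in\operatorname{im}\alpha$ and $\epsilon'=0$ otherwise.*

**Proof:** Let $Y$ be the blow up of $X$ at $p$, with exceptional curve $\Theta$. Let $f:Y\to\mathbf P^1$ be the elliptic fibration, with fibre class $\Phi=D-\Theta=-K_Y$. The involution $\iota$ lifts to $Y$ as inversion on the fibres, with zero section $\Theta$. We use the same letters for classes on $X$ and their pullbacks.

The threefold $W=Y\times_{\mathbf P^1}Y$ is a divisor of class $\Phi\boxtimes\Phi$ on $Y\times Y$. It is therefore Gorenstein, with trivial dualizing sheaf. It is singular only where both coordinates are critical points of $f$. These points are finite in number, so $W$ is normal. Let $\Delta\subset W$ be the diagonal and $\Gamma\subset W$ the graph of $\iota$.

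The classes $F$, $G$, $F-\Phi$ and $G-\Phi$ have no higher cohomology on $Y$. By the Künneth formula, $H^0(F)\otimes H^0(G)\to H^0(W,F\boxtimes G)$ is onto and $H^1(W,F\boxtimes G)=0$. Since $\mu_{F,G}$ is restriction to $\Delta$,
$$c=h^1\big(W,\ \mathcal O_W(-\Delta)\otimes(F\boxtimes G)\big).$$

The bundle $f_*\mathcal O(2D)$ has rank 2 and degree $\chi(2D)-2=2$. Its pullback to $W$ has two evaluation maps, one for each factor. Their determinant is a section of
$$(2D-\Phi)\boxtimes(2D-\Phi)=(D+\Theta)\boxtimes(D+\Theta).$$
The fibres of $W\to\mathbf P^1$ are integral, and this section vanishes identically on none of them. On a smooth fibre it cuts out the diagonal and the graph of inversion, each once. Hence its divisor is $\Delta+\Gamma$.

The sheaf $\mathcal O_W(-\Delta)$ is Cohen–Macaulay, being the ideal of a smooth surface in a Cohen–Macaulay threefold. Serre duality therefore gives
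$$c=h^2\big(W,\ \mathcal O_W(-\Gamma)\otimes((D+\Theta-F)\boxtimes(D+\Theta-G))\big).$$
Apply the automorphism $1\times\iota$, and put $A=\Theta-S$ and $B=\Theta-T$. Then
$$c=h^2\big(W,\ \mathcal O_W(-\Delta)\otimes(A\boxtimes B)\big).$$

Since $S$ has no higher cohomology and misses $p$, the class $S-\Theta$ has no higher cohomology on $Y$. By duality, $A-\Phi$ has cohomology only in degree 2. The same holds for $B-\Phi$, so $(A-\Phi)\boxtimes(B-\Phi)$ has cohomology only in degree 4. If $\mathcal I$ is the ideal of the diagonal in $Y\times Y$, the sequence
$$0\to(A-\Phi)\boxtimes(B-\Phi)\to\mathcal I\otimes(A\boxtimes B)\to\mathcal O_W(-\Delta)\otimes(A\boxtimes B)\to0$$
now gives $c=h^2(\mathcal I\otimes(A\boxtimes B))$.

We have $H^q(Y,A)=H^q(X,-S)$ and $H^q(Y,B)=H^q(X,-T)$, and these vanish for $q=0$. Restricting $A\boxtimes B$ to the diagonal, we find
$$c=h^1(Y,A+B)+\dim\ker\big(H^1(X,-S)\otimes H^1(X,-T)\to H^2(Y,A+B)\big).$$
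Now $K_Y-A-B=K+S+T-\Theta$. Hence $H^2(Y,A+B)=H^0(X,K+S+T)^*/ke_p$, and the displayed map is induced by $\alpha$.

- If $e_p=0$, the kernel is $\ker\alpha$, and $h^1(Y,A+B)=h^1(X,-S-T)+1$.
- If $e_p\ne0$, then $h^1(Y,A+B)=h^1(X,-S-T)$, and the kernel has dimension $\dim\ker\alpha+\epsilon'$. ◇

**Proposition 4.3:** *We have*
$$h^1(X,-S-T)+\dim\ker\alpha=\sum_{i,j}\max\{0,1-S_i\cdot T_j\},$$
*and $\epsilon'=\epsilon$.*

**Proof:** For vector bundles $\mathcal A$ and $\mathcal B$ on $X$, put $\Psi^q(\mathcal A,\mathcal B)=H^q(X\times X,\mathcal I\otimes(\mathcal A\boxtimes\mathcal B))$, where $\mathcal I$ is now the ideal of the diagonal of $X$. There is a long exact sequence
$$\cdots\to\Psi^q(\mathcal A,\mathcal B)\to\bigoplus_{a+b=q}H^a(\mathcal A)\otimes H^b(\mathcal B)\to H^q(\mathcal A\otimes\mathcal B)\to\Psi^{q+1}(\mathcal A,\mathcal B)\to\cdots,\tag{5}$$
whose middle map is the cup product. Thus the left side of the asserted equality is $\dim\Psi^2(-S,-T)$. Moreover, all the $\Psi^q$ vanish if either argument is $\mathcal O$.

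Say there are $s$ curves $S_i$. Since they are disjoint, mapping $\bigoplus\mathcal O(-S_i)$ to $\mathcal O^s$ modulo its diagonal gives an exact sequence
$$0\to\mathcal O(-S)\to\bigoplus_i\mathcal O(-S_i)\to\mathcal O^{s-1}\to0.$$
There is a similar sequence for $T$. So the inclusions induce isomorphisms
$$\Psi^q(-S,-T)\cong\bigoplus_{i,j}\Psi^q(-S_i,-T_j).\tag{6}$$
The classes $-S_i$ and $-T_j$ have $H^0=H^1=0$. By (5), $\Psi^2(-S_i,-T_j)=H^1(-S_i-T_j)$, which has dimension $h^0(\mathcal O_{S_i+T_j})-1$. This dimension is 2 if $S_i$ and $T_j$ are the same exceptional curve. Otherwise it is 1 if they are disjoint and 0 if they meet. In each case it equals $\max\{0,1-S_i\cdot T_j\}$, which proves the first assertion.

By (5) again, $H^2(-S_i-T_j)\to\Psi^3(-S_i,-T_j)$ is injective. Together with (6) for $q=3$, this gives
$$\operatorname{im}\alpha=\ker\Big(H^2(-S-T)\to\bigoplus_{i,j}H^2(-S_i-T_j)\Big).$$
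Dually, $\operatorname{im}\alpha$ is the annihilator of the subspaces $H^0(K+S_i+T_j)$ of $H^0(K+S+T)$, embedded using the equations of the remaining components. Those components miss $p$. So $e_p\notin\operatorname{im}\alpha$ exactly when some $K+S_i+T_j$ has a section that is nonzero at $p$. By Lemma 2.1(a), this says that $\epsilon'=\epsilon$. ◇

## 5. Examples

We begin with the scheme $Z=54(p_1+\cdots+p_8)$, whose resolution is worked out in [FHH]. Its ideal starts in degree 153. Let $J$ be the ideal generated by $(I_Z)_{153}$. Then $(I_Z/J)_{153+s}$ is the cokernel of $\mu_{F,sL}$, where $F=9\,\iota L$ and $h^0(F)=55$. The eight curves $\iota E_i$ satisfy $F\cdot\iota E_i=0$ and $L\cdot\iota E_i=6$.

- For $s=1$, part (b)(i) subtracts each $\iota E_i$ three times and reaches $3D$. By (b)(ii) the kernel has dimension $21-18=3$. The cokernel has dimension $210-165+3=48$, as in [FHH].
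- For $s=2$, each $\iota E_i$ is subtracted twice, reaching $2D+3\,\iota L$. The kernel has dimension $186-150=36$, so the cokernel has dimension $366-330+36=72$.
- For $s\ge3$, part (c) applies, with $\epsilon=0$. The adjoint components of $F$ are the $\iota E_i$ and $6\,\iota L$. Those of $s\,\iota L$ are the $\iota E_i$ and, if $s\ge4$, the class $(s-3)\iota L$. The cokernel has dimension $16+56+8=80$ for $s=3$, and $88$ for every $s\ge4$.

Next consider the exceptions in part (b). Take $G=L$, $C=8L-3E_1-\cdots-3E_7-E_8$ and $C'=L-E_8$. The second form in (1) is then $3L-E_1-\cdots-E_7+jC$, the special family found in [FHH]. For a family with $G=2L$, take $C=4L-3E_1-E_2-\cdots-E_8$ and
$$F=K+(j+1)C+E_1=L-E_1+jC.$$
Then $F\cdot E\ge\lambda_E$ for all $E$, while $h^0(F)=2j+2$ and $h^0(F+2L)=10j+9$. So multiplication by quadratic forms has a cokernel of dimension $j$ and a kernel of dimension $3j+3$.

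The cokernel can be arbitrarily large even when both classes are ample. Let $C$ be a conic class, and take $F=D+aC$ and $G=D+b\,\iota C$ with $a,b\ge1$. Then every $S_i$ and $T_j$ has class $C$, and $K+2C$ is not effective. Hence $\dim\operatorname{cok}\mu_{F,G}=ab+1$.

Finally, part (c) simplifies for fewer points. Let $F$ and $G$ be as in (c) and pulled back from the blow up of 7 points, whose anticanonical class is $D_7=D+E_8$. If $F=G=D_7$, the cokernel has dimension 1. Otherwise,
$$\dim\operatorname{cok}\mu_{F,G}=\#\{E:\ F\cdot E=G\cdot(D_7-E)=0\},$$
where $E$ runs over the exceptional curves of that blow up.

To see this, let $S$ and $U$ be adjoint components of $F$ and $G$, of degrees $s$ and $u$, so that $S\cdot\iota U=2su-S\cdot U$. This is positive if $S$ or $U$ is $E_8$. Otherwise the Cauchy–Schwarz inequality on $D_7^\perp$ gives $S\cdot U\le\frac12su+\frac32su$, with equality exactly when $S$ and $U$ are exceptional and $S+U=D_7$. Also, if $F\ne D_7$, say, then $F$ has an adjoint component $S\ne E_8$. The class $K+S+\iota E_8$ is effective by Riemann–Roch and differs from $D$, so $\epsilon=0$.

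If $F$ and $G$ come from 6 points, both $E$ and $D_7-E$ would have to meet $E_7$ nonpositively, by Lemma 2.1(c). This is impossible since $D_7\cdot E_7=1$. So for $n\le6$, the map $\mu_{F,G}$ is always surjective in case (c).

## References

**[A]** M. F. Atiyah, *Vector bundles over an elliptic curve*, Proc. London Math. Soc. 7 (1957), 414–452.

**[C]** M. V. Catalisano, *Linear systems of plane curves through fixed "fat" points of $\mathbf P^2$*, J. Algebra 142 (1991), 81–100.

**[CH]** I. Coskun and J. Huizenga, *Weak Brill–Noether for rational surfaces*, arXiv:1611.02674.

**[CB]** W. Crawley-Boevey, *Subrepresentations of general representations of quivers*, Bull. London Math. Soc. 28 (1996), 363–366.

**[F]** S. Fitchett, *Maps of linear systems on blow ups of the projective plane*, J. Pure Appl. Algebra 156 (2001), 1–14.

**[FHH]** S. Fitchett, B. Harbourne and S. Holay, *Resolutions of fat point ideals involving 8 general points of $\mathbf P^2$*, J. Algebra 244 (2001), 684–705; arXiv:math/0101110.

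**[GP]** F. J. Gallego and B. P. Purnaprajna, *Some results on rational surfaces and Fano varieties*, J. Reine Angew. Math. 538 (2001), 25–55.

**[GHI1]** A. Gimigliano, B. Harbourne and M. Idà, *Betti numbers for fat point ideals in the plane: a geometric approach*, arXiv:0706.2588.

**[GHI2]** A. Gimigliano, B. Harbourne and M. Idà, *On plane rational curves and the splitting of the tangent bundle*, arXiv:1102.1093.

**[GH]** E. Guardo and B. Harbourne, *Resolutions of ideals of any six fat points in $\mathbf P^2$*, arXiv:math/0506611.

**[H1]** B. Harbourne, *Anticanonical rational surfaces*, Trans. Amer. Math. Soc. 349 (1997), 1191–1208.

**[H2]** B. Harbourne, *An algorithm for fat points on $\mathbf P^2$*, Canad. J. Math. 52 (2000), 123–140.

**[HL]** D. Huybrechts and M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

**[K]** V. G. Kac, *Infinite root systems, representations of graphs and invariant theory*, Invent. Math. 56 (1980), 57–92.

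**[KO]** S. A. Kuleshov and D. O. Orlov, *Exceptional sheaves on del Pezzo surfaces*, Russian Acad. Sci. Izv. Math. 44 (1995), 479–513.

**[LZ]** D. Levine and S. Zhang, *Brill–Noether and existence of semistable sheaves for del Pezzo surfaces*, arXiv:1910.14060.

**[S]** C. Schoen, *On fiber products of rational elliptic surfaces with section*, Math. Z. 197 (1988), 177–199.
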